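\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title{A Short Proof of the Golubev--Kamber Density Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golubev and Kamber compared Sarnak's density hypothesis with a lattice point count, the Weak Injective Radius Property. They proved that over a $p$-adic field the count is equivalent to the Spherical Density Hypothesis and implies the General Density Hypothesis, and that over any local field either property gives Optimal Lifting when there is a spectral gap. We give short proofs of these theorems. The required lower bound on matrix coefficients comes from the submultiplicativity of a norm, without structure theory of Hecke algebras or asymptotic expansions. With an error term the same argument works over the reals, and proves their conjecture that the count always implies both density hypotheses.
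\end{abstract}

\maketitle

\section{Introduction}

Fix a local field and a connected semisimple algebraic group over it whose group of rational points $G$ is not compact. Complex groups are regarded as real ones. Consider a lattice $\Gamma_1\subset G$ and subgroups $\Gamma_N$ of finite index $n=[\Gamma_1:\Gamma_N]\to\infty$. Sarnak and Xue (\cite{SX}) proposed that a non-tempered representation should occur in $L^2(\Gamma_N\backslash G)$ with small multiplicity, and in rank one they derived such bounds from lattice point counting. Golubev and Kamber (\cite{GK}) developed this into a theory for all $G$. We begin with their definitions.

Let $K$ be a maximal compact subgroup, special in the non-Archimedean case. Let $G=KA_+K$ be the Cartan decomposition and $\nu\colon G\to\fa_+$ the projection to the closed Weyl chamber, and fix a norm on $\fa$. The length of $g$ is $l(g)=2\rho(\nu(g))$. It is normalized so that $q^{l}$ agrees on $A_+$ with the modular character of a minimal parabolic subgroup, where $q$ is the order of the residue field, or $q=e$ for real groups.

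Write $\Pi(G)$ for the unitary dual. For $(\pi,V)\in\Pi(G)$ and a $K$-finite vector $v\neq0$, the infimum of those $p\ge1$ for which $\langle\pi(\cdot)v,v\rangle\in L^p(G)$ is independent of $v$ and is denoted $p(\pi)$. If $\Gamma_1$ is cocompact, $m(\pi,\Gamma_N)$ denotes the multiplicity of $\pi$ in $L^2(\Gamma_N\backslash G)$, and for $A\subset\Pi(G)$,
\[
M(A,\Gamma_N,p)=\sum_{\pi\in A,\ p(\pi)\ge p}m(\pi,\Gamma_N).
\]
For real $G$, give $\fg=\mathfrak k\oplus\mathfrak p$ the inner product defined by the Killing form and the Cartan involution, and choose orthonormal bases $(X_i)$ of $\mathfrak k$ and $(Y_j)$ of $\mathfrak p$. The Casimir operators of $G$ and $K$ are $\Omega=\sum X_i^2-\sum Y_j^2$ and $\Omega_K=-\sum X_i^2$. The first acts in $\pi$ by a real scalar $\lambda(\pi)$, which is non-negative if $\pi$ is spherical, i.e., if $V^K\neq0$. For non-Archimedean $G$ we put $\lambda(\pi)=0$.

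The next two definitions depend on a parameter $0<\alpha\le1$. The conjectured value for congruence subgroups is $\alpha=1$.

\begin{defn}
Let $\Gamma_1$ be cocompact. The \emph{General Density Hypothesis} holds if for each precompact $A\subset\Pi(G)$, uniformly in $N$ and $p>2$,
\[
M(A,\Gamma_N,p)\ll_{A,\epsilon}n^{1-\alpha(1-2/p)+\epsilon}.
\]
The \emph{Spherical Density Hypothesis} holds if for some $L$, uniformly in $N$, $p>2$ and $\lambda\ge0$,
\[
M(\{\pi\text{ spherical}:\lambda(\pi)\le\lambda\},\Gamma_N,p)\ll_\epsilon(1+\lambda)^Ln^{1-\alpha(1-2/p)+\epsilon}.
\]
\end{defn}

In real rank one the variable $\lambda$ is omitted in \cite{GK}. This changes nothing, because in that case $\lambda(\pi)$ is bounded on the non-tempered spherical representations (\cite{Kos}).

Put $Y_N=\Gamma_N\backslash\Gamma_1$, and let $c_N(\gamma)$ be the number of fixed points of $\gamma\in\Gamma_1$ on $Y_N$.

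\begin{defn}
The \emph{Weak Injective Radius Property} holds if for $0\le d\le2\alpha\log_qn$,
\begin{equation}\label{eq:wir}
\sum_{y\in Y_N}\#\{\gamma\in\Gamma_N:l(y^{-1}\gamma y)\le d\}=\sum_{\gamma\in\Gamma_1,\ l(\gamma)\le d}c_N(\gamma)\ll_\epsilon n^{1+\epsilon}q^{d/2}.
\end{equation}
\end{defn}

\begin{defn}
The sequence has a \emph{Spectral Gap} if $p(\pi)$ is bounded by some $p_0<\infty$ on the non-trivial spherical representations weakly contained in the spaces $L^2(\Gamma_N\backslash G)$. It has the \emph{Optimal Lifting Property} if, given $\epsilon>0$ and $a\in A_+$ with $l(a)\ge(1+\epsilon)\log_qn$, all but $o_\epsilon(n^2)$ pairs $(x,y)\in Y_N^2$ admit $\gamma\in\Gamma_1$ with
\begin{equation}\label{eq:lift}
x=y\gamma,\qquad\n{\nu(\gamma)-\nu(a)}<\epsilon\n{\nu(a)}.
\end{equation}
\end{defn}

We prove three theorems. In the first, $\Gamma_1$ need not be cocompact.

\begin{thm}[{\cite[Theorem 1.5]{GK}}]\label{thm:lift}
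The Weak Injective Radius Property with $\alpha=1$, together with a Spectral Gap, implies the Optimal Lifting Property.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{GK}}]\label{thm:count}
For cocompact $\Gamma_1$, the Spherical Density Hypothesis implies the Weak Injective Radius Property with the same parameter.
\end{thm}

For non-Archimedean $G$ and a compact open subgroup $J$, let $\Pi_J$ be the set of $\pi\in\Pi(G)$ with $V^J\ne0$. For real $G$ and $\kappa\ge1$, let $\Pi_\kappa$ be the set of $\pi$ which satisfy $|\lambda(\pi)|\le\kappa^2$ and contain a $K$-type on which $\Omega_K\le\kappa^2$.

\begin{thm}\label{thm:density}
For cocompact $\Gamma_1$, the Weak Injective Radius Property implies the General and the Spherical Density Hypotheses with the same parameter. In fact, it implies the following bounds, uniformly in $N$ and $p>2$.
\begin{enumerate}
\item If $G$ is non-Archimedean, then for every compact open subgroup $J$,
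\[
M(\Pi_J,\Gamma_N,p)\ll_{J,\epsilon}n^{1-\alpha(1-2/p)+\epsilon}.
\]
\item If $G$ is real, then for some $L=L(G)$ and every $\kappa\ge1$,
\[
M(\Pi_\kappa,\Gamma_N,p)\ll_\epsilon\kappa^Ln^{1-\alpha(1-2/p)+\epsilon}.
\]
\end{enumerate}
\end{thm}

\subsection{The Relation to Earlier Work}

Part (1) of Theorem~\ref{thm:density} is \cite[Theorem 1.8]{GK}. The proof there passes through Bernstein's decomposition of the Hecke algebra, a characterization of $p(\pi)$ by eigenvalues of non-backtracking operators (compare \cite{LLP}), and families of test functions with large traces. We keep only the classical double coset identity on which that proof rests.

For real groups Theorem~\ref{thm:density} is \cite[Conjecture 1.7]{GK}. Following \cite{SX}, Golubev and Kamber proved two cases (\cite[Theorems 1.9 and 1.10]{GK}): spherical representations in rank one, by their classification, and a single representation, by the theory of leading exponents. Lutsko (\cite{Lu}) recently proved the spherical case in every rank. He uses the Harish-Chandra expansion at singular parameters, estimates for exponential polynomials, and an induction over singular hyperplanes. Part (2) contains these results for the groups considered here, and its proof uses none of these tools. It shares with \cite{Lu} the step of moving a logarithmic distance away from the walls of the chamber. We know of no earlier proof for non-spherical families. For other lower bounds on matrix coefficients, see \cite{LB}.

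For Theorems~\ref{thm:lift} and~\ref{thm:count} the plan is that of \cite{GK}; see also \cite{Sar,KL}. The savings are in the inputs. The Convolution Lemma of \cite{GK} takes two lines, the pointwise bounds on non-tempered matrix coefficients give way to interpolation, and the Paley--Wiener theorem and sup-norm estimates are not needed. Hilbert--Schmidt norms are a standard tool in such problems (\cite{DW,SX,FGN}).

\subsection*{Structure of the Article}

Section~\ref{sec:ideas} outlines the argument and Section~\ref{sec:prelim} lists the standard facts used. Section~\ref{sec:wir} converts \eqref{eq:wir} into a second moment bound. Theorems~\ref{thm:lift} and~\ref{thm:count} are proved in Sections~\ref{sec:lift} and~\ref{sec:count}. Section~\ref{sec:padic} completes the non-Archimedean theory. Section~\ref{sec:real} is needed only for the real case of Theorem~\ref{thm:density}.

\section{Main Ideas}\label{sec:ideas}

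Let $E$ be the projection on the $J$-fixed vectors, and let $t\in A_+$ have length about $\alpha\log_qn$. The count \eqref{eq:wir} gives
\[
\sum_\pi m(\pi,\Gamma_N)\n{E\pi(t)E}^2\ll n^{1-\alpha+\epsilon}.
\]
Density follows if we can name a few elements $t$, independent of $\pi$, such that every $\pi$ with $p(\pi)\ge p$ satisfies $\n{E\pi(t)E}\ge q^{-l(t)/p}$ for one of them.

The difficulty is that $p(\pi)$ describes behavior at infinity, whereas $t$ lies at a prescribed distance. We therefore prove the contrapositive, which is an upper bound. The function $a\mapsto\n{E\pi(a)E}$ is submultiplicative on $A_+$. If it is small at one point on each edge of the chamber, then it decays at the same rate everywhere, and $p(\pi)<p$.

A real group has no small open subgroups. We replace the average over $J$ by the average against a sharply peaked polynomial on $K$. Submultiplicativity then holds up to two error terms, and the induction absorbs them.

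\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $G$, $\alpha$ and the sequence $(\Gamma_N)$, but not on $N$, $\pi$ or $p$.

\subsection{Standard Facts}

Let $T$ be the maximal split torus and $r$ its rank. For real $G$ we take $A_+=\exp\fa_+$. Otherwise $A_+$ is the semigroup of elements of the centralizer of $T$ whose valuation lies in $\fa_+$. In both cases $\nu$ and $l$ are additive on $A_+$, and conjugation by $A_+$ weakly expands the positive root groups. Let $B_R=\{g:l(g)\le R\}$, a compact set, and let $\chi_R$ be its indicator function.

\begin{enumerate}
\item[(S1)] We have $l(g^{-1})=l(g)$, $l(gh)\le l(g)+l(h)$ and $\n{\nu(gh)-\nu(g)}\ll l(h)$ (\cite[4.4.4]{BT}, \cite[\S3.5]{GV}, \cite[Lemma 2.3]{Kas}).
\item[(S2)] We have $\vol(KgB_1)\gg q^{l(g)}$, and $q^R\ll\vol(B_R)\ll_\epsilon q^{(1+\epsilon)R}$ for $R\ge1$. This is read off from Haar measure in Cartan coordinates (\cite[Proposition 5.28]{Kn}, \cite[\S I.1]{Wal}).
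\item[(S3)] Harish-Chandra's function $\Xi$ is continuous and $K$-bi-invariant, and (\cite[\S4.6]{GV}, \cite[\S II.1]{Wal})
\[
\int_K\Xi(gkh)\,dk=\Xi(g)\Xi(h),\qquad q^{-l(g)/2}\ll\Xi(g)\ll_\epsilon q^{-(1/2-\epsilon)l(g)}.
\]
\item[(S4)] Every $(\pi,V)\in\Pi(G)$ has $\dim V^K\le1$, and its $K$-finite vectors are smooth (\cite{Car,Kn}).
\end{enumerate}

By (S2), if $p\ge1$ and $\langle\pi(g)v,v\rangle=O(q^{-l(g)/p})$ for a $K$-finite $v\neq0$, with any implied constant, then $p(\pi)\le p$.

Choose $\beta_1,\dots,\beta_r\in T\cap A_+$ so that the $\nu(\beta_i)$ span the $r$ edges of the simplicial cone $\fa_+$. Let $t_i$ be a positive power of $\beta_i$, with real exponents allowed for real $G$. Then
\begin{equation}\label{eq:peel}
a\in A_+,\quad l(a)\ge\textstyle\sum_il(t_i)\quad\Longrightarrow\quad a\in t_iA_+\text{ for some }i.
\end{equation}
Indeed, $\nu(a)=\sum x_i\nu(t_i)$ with all $x_i\ge0$, and some $x_i$ must be at least $1$.

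\subsection{Convolutions of Balls}

Define $\sigma_g(x)=\int_K\chi_1(g^{-1}kx)\,dk$, where $K$ has mass one. This function is supported on $KgB_1$ and has integral $\vol(B_1)$.

\begin{lem}\label{lem:balls}
There is a constant $C$ such that for $R\ge1$, $R'\ge0$ and $g\in G$:
\begin{enumerate}
\item $(\chi_R*\chi_R)(g)\ll_\epsilon q^{(1+\epsilon)R-l(g)/2}\chi_{2R}(g)$;
\item $\chi_{R+R'}\ll\chi_R*\chi_{R'+C}$;
\item $\sigma_g\ll q^{-l(g)}\chi_{l(g)+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (S2) and (S3),
\begin{equation}\label{eq:eigen}
\Xi*\chi_R=\xi_R\,\Xi,\qquad\text{where}\quad\xi_R=\int_{B_R}\Xi\ll_\epsilon q^{(1/2+\epsilon)R}.
\end{equation}
Since $\chi_R\ll q^{R/2}\Xi$, we get $\chi_R*\chi_R\ll q^{R/2}\xi_R\Xi$. The left side vanishes outside $B_{2R}$, so (1) follows.

Let $l(g)\le R+R'$. Using \eqref{eq:peel} to remove factors $\beta_i$ one at a time from the $A_+$-part of $g$, we write $g=g_1g_2$ with $l(g_1)\le R-1$ and $l(g_2)\le R'+C-1$. The factorizations $g=(g_1u)(u^{-1}g_2)$, $u\in B_1$, show that $(\chi_R*\chi_{R'+C})(g)\ge\vol(B_1)$. This is (2).

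For $x'\in KxB_1$ we have $\sigma_g(x)\le\int_K\chi_2(g^{-1}kx')\,dk$. Integrating over $x'$ gives $\sigma_g(x)\vol(KxB_1)\le\vol(B_2)$. As $|l(x)-l(g)|\le1$ on the support of $\sigma_g$, (3) follows from (S2).
\end{proof}

The next argument is the classical one for the spherical Kunze--Stein inequality (\cite{Herz}).

\begin{lem}\label{lem:upper}
If $\pi$ is spherical, $2\le p\le\infty$ and $p(\pi)\le p$, then $\n{\pi(\chi_R)}\ll_\epsilon q^{(1-1/p+\epsilon)R}$ for $R\ge1$.
\end{lem}

\begin{proof}
Right convolution by $\chi_R$ has a symmetric non-negative kernel. By \eqref{eq:eigen} and Schur's test, its norm on $L^2(G)$ is at most $\xi_R$. Its norm on $L^\infty(G)$ is $\vol(B_R)$. By Riesz--Thorin, its norm on $L^s(G)$ is $\ll_\epsilon q^{(1-1/s+\epsilon)R}$, uniformly for $2\le s\le\infty$. A unit vector $v\in V^K$ satisfies $\pi(\chi_R)v=\mu v$ with $|\mu|=\n{\pi(\chi_R)}$. So $\langle\pi(\cdot)v,v\rangle$ is an eigenfunction of the convolution with eigenvalue $\mu$. It is bounded and lies in $L^s$ for all $s>p$. Let $s\downarrow p$, or take $s=\infty$ if $p=\infty$.
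\end{proof}

\subsection{Precompact Sets}

\begin{lem}\label{lem:compact}
Every precompact subset of $\Pi(G)$ lies in some $\Pi_J$, or in some $\Pi_\kappa$ if $G$ is real.
\end{lem}

\begin{proof}
As $f$ runs over the left $K$-finite functions in $C_c^\infty(G)$, the sets $O_f=\{\pi:\n{\pi(f)}>1\}$ cover $\Pi(G)$. They are open (\cite[3.3.2]{Dix}), so it suffices to treat one of them. Each $\pi\in O_f$ contains one of finitely many $K$-types determined by $f$. For real $G$, the identity $\pi(\Omega f)=\lambda(\pi)\pi(f)$ also gives $|\lambda(\pi)|\le\n{\Omega f}_1$.
\end{proof}

A spherical $\pi$ lies in $\Pi_K$, or in $\Pi_\kappa$ with $\kappa^2=1+\lambda(\pi)$. Thus parts (1) and (2) of Theorem~\ref{thm:density} imply both density hypotheses. Since the constants do not depend on $p$, it is enough to prove these parts for $p<\infty$.

\section{The Weak Injective Radius Property as a Second Moment}\label{sec:wir}

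For a bounded, measurable, compactly supported $f$ on $G$ and $x\in\Gamma_N\backslash G$, define a function on $\Gamma_N\backslash G$ by $f_x(g)=\sum_{\gamma\in\Gamma_N}f(x^{-1}\gamma g)$. Put
\[
\cE(f)=\sum_{x\in Y_N}\n{f_x}_2^2,\qquad\cI(f)=\int_{\Gamma_N\backslash G}\n{f_x}_2^2\,dx.
\]
Neither quantity decreases when $f$ is replaced by a function $f'\ge|f|$. Since $(f*f')_x=f_x*f'$, we have $\cE(f*f')\le\n{f'}_1^2\,\cE(f)$ for any two such functions. Unfolding gives
\begin{equation}\label{eq:unfold}
\cE(\chi_R)=\sum_{\gamma\in\Gamma_1}c_N(\gamma)\,(\chi_R*\chi_R)(\gamma).
\end{equation}

Suppose that $\Gamma_1$ is cocompact. The action of $f$ on $L^2(\Gamma_N\backslash G)$ has kernel $f_x(g)$, so computing its Hilbert--Schmidt norm in two ways gives
\begin{equation}\label{eq:hs}
\cI(f)=\sum_\pi m(\pi,\Gamma_N)\n{\pi(f)}_{\mathrm{HS}}^2.
\end{equation}
Choose a fundamental domain for $\Gamma_1$ inside a ball $B_{C'}$. Its translates by the points of $Y_N$ tile $\Gamma_N\backslash G$, so by the triangle inequality
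\begin{equation}\label{eq:compare}
\cI(\chi_R)\ll\cE(\chi_{R+C'}),\qquad\cE(\chi_R)\ll\cI(\chi_{R+C'}).
\end{equation}

Put $R_N=\max(1,\alpha\log_qn)$, so that $q^{R_N}\asymp n^\alpha$.

\begin{prop}\label{prop:moment}
Assume the Weak Injective Radius Property, and let $t\in G$ satisfy $l(t)\ge R_N$. Then $\cE(\sigma_t)\ll_\epsilon n^{1-\alpha}q^{\epsilon l(t)}$. If moreover $\Gamma_1$ is cocompact and $|f|\le\sigma_t$, then
\[
\sum_\pi m(\pi,\Gamma_N)\n{\pi(f)}^2\ll_\epsilon n^{1-\alpha}q^{\epsilon l(t)}.
\]
\end{prop}

\begin{proof}
The bound \eqref{eq:wir} is trivial for $d\le2$, so it holds for all $d\le2R_N$. Take $R=R_N$ in \eqref{eq:unfold} and divide $B_{2R_N}$ into $O(R_N)$ shells of width at most one. By Lemma~\ref{lem:balls}(1) and \eqref{eq:wir}, each shell contributes $\ll_\epsilon n^{1+\alpha+\epsilon}$. Hence $\cE(\chi_{R_N})\ll_\epsilon n^{1+\alpha+\epsilon}$. For $R\ge R_N$, Lemma~\ref{lem:balls}(2) now gives
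\[
\cE(\chi_R)\ll\vol(B_{R-R_N+C})^2\,\cE(\chi_{R_N})\ll_\epsilon n^{1-\alpha}q^{(2+\epsilon)R}.
\]
In the cocompact case the same bound holds for $\cI(\chi_R)$, by \eqref{eq:compare}. The claims follow from Lemma~\ref{lem:balls}(3) and \eqref{eq:hs}.
\end{proof}

\section{From Counting to the Optimal Lifting Property}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We may assume $p_0\ge2$. Put $R=l(a)\ge\log_qn$, let $\eta>0$ be small in terms of $\epsilon$, and let $N$ be so large that $\eta R\ge1$. Set
\[
b=\chi_{\eta R}/\vol(B_{\eta R}),\qquad f=\sigma_a*b.
\]
Decompose the orthogonal complement of the constants in $L^2(\Gamma_N\backslash G)$ as a direct integral. Almost every component is non-trivial and weakly contained in $L^2(\Gamma_N\backslash G)$, and $b$ kills the non-spherical ones. By Lemma~\ref{lem:upper}, convolution by $b$ has norm $\ll q^{-\eta R/(2p_0)}$ on this complement. The functions $(\sigma_a)_y$ and $f_y$ have mean $c_0/n$, where $c_0=\vol(B_1)/\vol(\Gamma_1\backslash G)$. Proposition~\ref{prop:moment} with $\alpha=1$ therefore yields
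\begin{equation}\label{eq:variance}
\sum_{y\in Y_N}\n{f_y-c_0/n}_2^2\ll q^{-\eta R/p_0}\cE(\sigma_a)\ll_\eta q^{-\eta R/(2p_0)}\le n^{-\eta/(2p_0)}.
\end{equation}

Fix a neighborhood $U\subset B_1$ of the identity which injects into $\Gamma_1\backslash G$. Suppose that $f_y(xu)\ne0$ for some $u\in U$. Then some $\gamma\in y^{-1}\Gamma_Nx$ lies in $KaB_{\eta R+2}$. We have $y\gamma=x$ in $Y_N$, and (S1) gives $\n{\nu(\gamma)-\nu(a)}\ll\eta R\ll\eta\n{\nu(a)}$. So \eqref{eq:lift} holds if $\eta$ is small enough.

Consequently, if \eqref{eq:lift} has no solution, then $f_y$ vanishes on $xU$. The sets $xU$ are disjoint, so each such pair contributes at least $\vol(U)c_0^2/n^2$ to the left side of \eqref{eq:variance}. The number of these pairs is $\ll_\epsilon n^{2-\eta/(2p_0)}$.
\end{proof}

\section{From the Spectrum to Counting}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
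Let $0\le d\le2\alpha\log_qn$. By Lemma~\ref{lem:balls}(2), \eqref{eq:unfold} and \eqref{eq:compare}, the sum in \eqref{eq:wir} is $\ll\cI(\chi_R)$ for some $R=d/2+O(1)$. We must show that $\cI(\chi_R)\ll_\epsilon n^{1+\epsilon}q^R$, knowing that $q^R\ll n^\alpha$.

Fix a smooth $K$-bi-invariant probability density $\psi$ supported in $B_1$. For spherical $\pi$ put $w(\pi)=m(\pi,\Gamma_N)\n{\pi(\psi)}^2$ and $s(\pi)=\min(1/2,1/p(\pi))$. Then
\begin{equation}\label{eq:weights}
\sum_{s(\pi)\le s}w(\pi)\ll_\epsilon n^{1-\alpha(1-2s)+\epsilon}\qquad(0<s\le1/2).
\end{equation}
For $s=1/2$ the sum is $\cI(\psi)$, which is $\ll n$ by \eqref{eq:compare} and \eqref{eq:unfold}. For $s<1/2$ and non-Archimedean $G$, it is the hypothesis, as $\n{\pi(\psi)}\le1$. For real $G$, take $L$ to be a positive integer, note that $(1+\lambda(\pi))^L\n{\pi(\psi)}\le\n{(1+\Omega)^L\psi}_1$, and sum the hypothesis over dyadic ranges of $1+\lambda(\pi)$.

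Since $\chi_R\le\chi_{R+1}*\psi$, Equation~\eqref{eq:hs}, (S4) and Lemma~\ref{lem:upper} give
\[
\cI(\chi_R)\ll_\epsilon\sum_{\pi\text{ spherical}}w(\pi)q^{2(1-s(\pi)+\epsilon)R}.
\]
Divide the range $[0,1/2]$ of $s(\pi)$ into $O_\epsilon(1)$ intervals of length at most $\epsilon$. By \eqref{eq:weights}, the interval with right endpoint $s$ contributes
\[
\ll_\epsilon n^{1+\epsilon}q^{(1+4\epsilon)R}\,(q^R/n^\alpha)^{1-2s}\ll_\epsilon n^{1+5\epsilon}q^R.\qedhere
\]
\end{proof}

\section{Submultiplicativity in the non-Archimedean Case}\label{sec:padic}

We use the Iwahori factorization (\cite[Chapter II, \S2]{Ber}, \cite[\S I.2]{SS}). It states that $K$ has arbitrarily small open normal subgroups $J=J_-J_+$ with
\[
tJ_-t^{-1}\subset J\quad(t\in T\cap A_+),\qquad b^{-1}J_+b\subset J\quad(b\in A_+).
\]
Here $J_+$ is the intersection of $J$ with the unipotent radical of the standard minimal parabolic subgroup, and $J_-$ is its intersection with the opposite parabolic subgroup. Shrinking $J$ enlarges $\Pi_J$, so we may assume that $J$ is of this form. Put $e_J=\mathbf 1_J/\vol(J)$ and $E=\pi(e_J)$.

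\begin{lem}\label{lem:padic}
Let $t_i$ be a positive power of $\beta_i$ for $1\le i\le r$. If $\pi\in\Pi_J$, $2<p<\infty$ and $p(\pi)\ge p$, then $\n{E\pi(t_i)E}\ge q^{-l(t_i)/p}$ for some $i$.
\end{lem}

\begin{proof}
The function $F(g)=\n{E\pi(g)E}$ is at most $1$, and it is $K$-bi-invariant because $J$ is normal in $K$. For $b\in A_+$ and $j=j_-j_+\in J$,
\begin{equation}\label{eq:iwahori}
t_i\,j\,b=(t_ij_-t_i^{-1})\,t_ib\,(b^{-1}j_+b)\in Jt_ibJ.
\end{equation}
Averaging over $j$ gives $E\pi(t_i)E\pi(b)E=E\pi(t_ib)E$, and hence $F(t_ib)\le F(t_i)F(b)$.

If the lemma fails, there is $2<p'<p$ with $F(t_i)\le q^{-l(t_i)/p'}$ for all $i$. By \eqref{eq:peel} we can remove factors $t_i$ from any $a\in A_+$ until the remainder has length less than $\ell=\sum_il(t_i)$. Thus $F(a)\le q^{(\ell-l(a))/p'}$. It follows that $p(\pi)\le p'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(1)]
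Choose the powers $t_i$ with $R_N\le l(t_i)\le R_N+O(1)$. The function $f_i=e_J*\delta_{t_i}*e_J$ satisfies $\pi(f_i)=E\pi(t_i)E$ and $0\le f_i\ll[K:J]^2\sigma_{t_i}$. By Lemma~\ref{lem:padic} and Proposition~\ref{prop:moment},
\[
n^{-2\alpha/p}M(\Pi_J,\Gamma_N,p)\ll\sum_{i=1}^r\sum_\pi m(\pi,\Gamma_N)\n{\pi(f_i)}^2\ll_\epsilon[K:J]^4n^{1-\alpha+\epsilon}.\qedhere
\]
\end{proof}

\section{Submultiplicativity in the Archimedean Case}\label{sec:real}

Let $G$ be real. Until the final proof, implied constants depend only on $G$. Write $|x|$ for the distance from $x$ to the identity in the left-invariant Riemannian metric given by the inner product on $\fg$. It is symmetric, subadditive and invariant under conjugation by $K$. As $\Pi_\kappa$ increases with $\kappa$, we may assume that $\kappa$ exceeds a large constant. In particular, $1/\kappa$ is less than the injectivity radius of the metric, and $l(x)\le1/4$ whenever $|x|\le1/\kappa$.

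Let $E_D$ be the projection on the $K$-types $\tau$ on which $\Omega_K\le D^2$. Then $E_D=\pi(e_D)$ for a class function $e_D$ on $K$, and $|e_D|\le\sum_\tau(\dim\tau)^2\ll D^{\dim K}$ by Weyl's law for $K$. Given $\pi\in\Pi_\kappa$ and $D\ge\kappa$, put
\[
\Phi(g)=E_D\pi(g)E_\kappa,\qquad F(s)=\sup_{l(g)\ge s}\n{\Phi(g)}\quad(s\in\mathbb R).
\]
The norm $\n{\Phi(g)}$ is $K$-bi-invariant, and $F$ is non-increasing and at most $1$.

\subsection{Two Substitutes for an Open Subgroup}

The first lemma replaces invariance under $J$. Inverting a $K$-central approximate identity, as we do here, is a device of Harish-Chandra (\cite{HC}). Let $\phi_D$ be the uniform probability density on $\{x:|x|\le1/(4D)\}$.

\begin{lem}\label{lem:smooth}
Let $\pi\in\Pi_\kappa$ and $D\ge\kappa$. There is an operator $Q_D=E_DQ_DE_D$ of norm at most $2$ with $E_D=Q_D\pi(\phi_D)=\pi(\phi_D)Q_D$. If $D|y|\le1$ and $\kappa|z|\le1$, then for all $g\in G$,
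\[
\n{\Phi(ygz)-\Phi(g)}\ll(D|y|+\kappa|z|)\,F(l(g)-1).
\]
\end{lem}

\begin{proof}
For $u\in E_DV$,
\[
\sum\n{\pi(X_i)u}^2+\sum\n{\pi(Y_j)u}^2=\langle\pi(\Omega+2\Omega_K)u,u\rangle\le3D^2\n u^2.
\]
Integrating along a geodesic gives $\n{\pi(x)u-u}\le2D|x|\n u$, so $\n{\pi(\phi_D)u-u}\le\n u/2$. The operator $\pi(\phi_D)$ commutes with $\pi(K)$, hence with $E_D$. Let $Q_D$ be its inverse on $E_DV$, extended by zero.

Applying this to both $D$ and $\kappa$, we get $\Phi(ygz)-\Phi(g)=Q_D\pi(f)Q_\kappa$ with
\[
f=(\phi_D*\delta_y)*\delta_g*(\delta_z*\phi_\kappa)-\phi_D*\delta_g*\phi_\kappa.
\]
A left or right translation by $y$ changes $\phi_D$ only on the shell $\bigl||x|-1/(4D)\bigr|\le|y|$, hence by $O(D|y|)$ in $L^1$. The same applies to $z$ and $\phi_\kappa$, so $\n f_1\ll D|y|+\kappa|z|$. On the support of $f$ we have $l(x)\ge l(g)-1$, and so $\n{Q_D\pi(x)Q_\kappa}\le4F(l(g)-1)$.
\end{proof}

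The second lemma replaces averaging over $J$. It uses the Chebyshev ``needle'' polynomials of approximation theory. Fix an embedding $K\subset\mathrm O(d)$ and put
\[
\omega(k)=1-\frac{\tr k}d=\frac{\n{k-1}_{\mathrm{HS}}^2}{2d}\in[0,2],\qquad K_\delta=\{k\in K:\omega(k)\le2\delta^2\}.
\]
For small $\delta$, the elements of $K_\delta$ satisfy $|k|\ll\delta$.

\begin{lem}\label{lem:needle}
There is $c>0$ such that for $0<\delta<1\le D$ there is a probability density $h$ on $K$ with $\pi(h)=E_D\pi(h)E_D$ for all $\pi$, and
\[
\int_{K\setminus K_\delta}h\ll\delta^{-\dim K}e^{-c\delta D}.
\]
\end{lem}

\begin{proof}
Let $P_m$ be the Chebyshev polynomial of degree $m=\lfloor cD\rfloor$. Recall that $|P_m|\le1$ on $[-1,1]$, and $P_m(x)\ge\frac12(x+\sqrt{x^2-1})^m$ for $x\ge1$. Hence $h_0=P_m(1+2\delta^2-\omega)^2$ is at most $1$ outside $K_\delta$. On the set $\{\omega\le\delta^2\}$, whose measure is $\gg\delta^{\dim K}$, it is at least $\frac14(1+\delta)^{2m}\gg e^{c\delta D}$. So $h=h_0/\int_Kh_0$ satisfies the estimate.

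As a polynomial of degree $2m$ in $\tr k$, the function $h$ is a combination of the characters of the self-dual representations $(\mathbb C^d)^{\otimes j}$, $j\le2m$. On these each $X_i$ has norm $O(m)$, so $\Omega_K\le D^2$ if $c$ is small. Thus $\pi(h)=E_D\pi(h)E_D$.
\end{proof}

\subsection{The Lower Bound}

Let $H$ be the largest height of a positive restricted root, and let $C_0$ be a large constant depending on $G$. Given $\kappa$ and $R\ge1$, set
\[
S=C_0(\kappa+R),\qquad\delta=S^{-2H-1},\qquad D=S^{2H+2}.
\]
Let $a_0\in A_+$ act by the scalar $S^2$ on each simple root space. Let $s_i$ be the real power of $\beta_i$ of length $R$ in $A_+$, and put $t_i=s_ia_0$. The $t_i$ have a common length $R'$, with $R\le R'\le R+O(\log S)$.

\begin{lem}\label{lem:real}
If $\pi\in\Pi_\kappa$, $2<p<\infty$ and $p(\pi)\ge p$, then
\[
\theta:=\max_i\n{E_D\pi(t_i)E_D}\ge\tfrac13e^{-R'/p}.
\]
\end{lem}

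\begin{proof}
Let $a\in A_+$ have $l(a)\ge s\ge rR$. By \eqref{eq:peel}, $a=s_ia'$ for some $i$ and $a'\in A_+$. So $a=t_ib$ with $b=a_0^{-1}a'$, and $l(b)\ge s-R'$. With $h$ from Lemma~\ref{lem:needle},
\begin{equation}\label{eq:split}
\Phi(a)=\int_Kh(k)\Phi(t_ikb)\,dk+\int_Kh(k)\bigl(\Phi(a)-\Phi(t_ikb)\bigr)\,dk.
\end{equation}
The first integral equals $E_D\pi(t_i)E_D\cdot\pi(h)\cdot\Phi(b)$, and its norm is at most $\theta F(s-R')$.

In the second integral, suppose first that $k\in K_\delta$. By the inverse function theorem $k=\exp X\exp Y$ with $\n X,\n Y\ll\delta$, where $X$ lies in the sum of the negative root spaces, and $Y$ lies in the sum of the positive root spaces and the centralizer of $\fa$. As in \eqref{eq:iwahori},
\[
t_ikb=yaz,\qquad y=\exp(\Ad(s_ia_0)X),\quad z=\exp(\Ad(a'^{-1}a_0)Y).
\]
The root spaces are orthogonal, $s_i$ does not expand the negative ones, and $a'^{-1}$ does not expand the positive ones. Therefore
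\[
D|y|\ll DS^{-2}\delta=1/S\le1/C_0,\qquad\kappa|z|\ll\kappa S^{2H}\delta=\kappa/S\le1/C_0.
\]
For large $C_0$, Lemma~\ref{lem:smooth} bounds the contribution of $K_\delta$ to \eqref{eq:split} by $\frac1{3e}F(s-1)$.

For the remaining $k$ we use only $l(t_ikb)\ge s-2R'$, which gives $\n{\Phi(a)-\Phi(t_ikb)}\le2F(s-2R')$. Since $\delta D=S$, their $h$-mass is at most $S^{O(1)}e^{-cS}$, while $e^{2R'}\le S^{O(1)}e^{2S/C_0}$. For large $C_0$ this mass is therefore at most $\frac16e^{-2R'}$. Taking the supremum over $a$, we conclude that
\begin{equation}\label{eq:recursion}
F(s)\le\theta F(s-R')+\tfrac13e^{-1}F(s-1)+\tfrac13e^{-2R'}F(s-2R')\qquad(s\ge rR).
\end{equation}

If the lemma fails, then $\theta\le\frac13e^{-R'/p'}$ for some $2<p'<p$. We claim that $F(s)\le e^{(rR-s)/p'}$ for all $s$. This is trivial for $s\le rR$. If $s>rR$ and the claim holds at all points up to $s-1$, then each term on the right of \eqref{eq:recursion} is at most $\frac13e^{(rR-s)/p'}$. The claim follows by induction. A unit vector $v\in E_\kappa V$ is $K$-finite and has $|\langle\pi(g)v,v\rangle|\le F(l(g))$. Hence $p(\pi)\le p'$, a contradiction.
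\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}(2)]
Take $R=R_N$ and $f_i=e_D*\delta_{t_i}*\phi_D$. Then $|f_i|\ll D^{\dim K+\dim G}\sigma_{t_i}$, and $E_D\pi(t_i)E_D=\pi(f_i)Q_D$ for $\pi\in\Pi_\kappa$. By Lemma~\ref{lem:real} and Proposition~\ref{prop:moment}, for $0<\epsilon\le1$,
\[
\tfrac1{36}e^{-2R'/p}M(\Pi_\kappa,\Gamma_N,p)\le\sum_{i=1}^r\sum_\pi m(\pi,\Gamma_N)\n{\pi(f_i)}^2\ll_\epsilon S^{O(1)}n^{1-\alpha}e^{\epsilon R'}.
\]
Here $e^{R'}\ll n^\alpha S^{O(1)}$ and $S\ll\kappa\log(2n)$, and the exponents $O(1)$ depend only on $G$. This is the required bound.
\end{proof}

\section*{Index}

\begin{itemize}
\item $n$, $Y_N$, $c_N$ -- the index of $\Gamma_N$, its coset space, and the fixed point count.
\item $\nu$, $l$ -- the Cartan projection and the length $2\rho\circ\nu$.
\item $B_R$, $\chi_R$ -- the ball of radius $R$ and its indicator function.
\item $\sigma_g$ -- the left $K$-average of the indicator function of $gB_1$.
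\item $\beta_i$ -- torus elements on the edges of the Weyl chamber.
\item $\cE$, $\cI$ -- the second moments of Section~\ref{sec:wir}.
\item $R_N$ -- the radius $\max(1,\alpha\log_qn)$.
\item $\delta_g$ -- the unit point mass at $g$.
\end{itemize}

\end{document}
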